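\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\lcr}{\operatorname{lcr}}

\title{Simple Topological Drawings of $k$-Planar Graphs\\
with $O(k\sqrt{\log k})$ Crossings per Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simple Drawings with $O(k\sqrt{\log k})$ Crossings per Edge}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A $k$-planar graph can be drawn with at most $k$ crossings on each edge, but
in such a drawing two edges may have several points in common. Hoffmann, Liu,
Reddy, and T\'oth showed that this can be avoided at the price of
$O(k^{3/2}3^k)$ crossings per edge, and they asked for a polynomial bound. We
prove that every $k$-planar graph has a simple topological drawing with
$O(k\sqrt{\log k})$ crossings per edge. The bound does not depend on the size
of the graph or on its degrees, and it is within a factor $O(\sqrt{\log k})$ of
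the best possible.
\end{abstract}

\section{Introduction}

In a \emph{topological drawing} of a finite simple graph $G$, vertices are
distinct points of the plane, and edges are Jordan arcs with no vertex in their
interior. Two arcs share finitely many interior points, each of which is a
proper crossing of exactly two edges. The drawing is \emph{$k$-plane} if no
edge has more than $k$ crossings, and $G$ is \emph{$k$-planar} if it has such a
drawing. The drawing is \emph{simple} if any two edges have at most one point
in common, endpoints included. The least $k$ for which $G$ has a $k$-plane
drawing is the \emph{local crossing number} $\lcr(G)$. Allowing only simple
drawings gives $\lcr^*(G)$. We prove (Theorem~\ref{thm:main}) that for $k\ge2$,
\[
 \lcr(G)\le k\quad\Longrightarrow\quad \lcr^*(G)=O\bigl(k\sqrt{\log k}\bigr).
\]
Since $\lcr^*\ge\lcr$, only the factor $\sqrt{\log k}$ could be improved. We do
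not determine whether it is optimal.

Edges that are redrawn along shortest paths cross at most once, but many of
them may end up crossing the same edge. To prevent this, we first pack the
drawing with disks of perimeter $O(k)$, minimizing the sum of the squared
perimeters. Outside the disks a quadratic isoperimetric inequality holds, and
as a result shortest paths cause only $O(k)$ crossings per edge. The disks are
treated recursively. An edge may have to enter about $\log k$ nested disks, so
it cannot afford $O(k)$ crossings for each. We let it bypass most levels of the
recursion at a cost of $O(k/\sqrt{\log k})$ crossings per level.

\paragraph{Related Work.}
Pach, Radoi\v{c}i\'c, Tardos, and T\'oth~\cite{PRTT} proved that
$\lcr^*(G)=\lcr(G)$ if $\lcr(G)\le3$. Schaefer~\cite{Schaefer} showed that this
fails for $\lcr(G)=4$, and asked whether $\lcr^*$ is bounded in terms of
$\lcr$. The closest earlier work is that of Hoffmann, Liu, Reddy, and
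T\'oth~\cite{HLRT}, who obtained the bound $O(k^{3/2}3^k)$, and the bound $8$
for $k=4$. They also report an example of Keszegh on which their algorithm, and
plain rerouting along shortest paths, produce exponentially many crossings on
an edge. We know of no published improvement of their general bound.

Swapping arcs and rerouting along shortest paths are taken
from~\cite{HLRT,PRTT}. Splitting a cluster along a sparse cut, as in
Lemma~\ref{lem:detour}, is the idea behind the decompositions of
R\"acke~\cite{Raecke} and of Chekuri, Khanna, and Shepherd~\cite{CKS}. The
weights in Section~\ref{sec:general} are a form of iterative reweighting,
cf.~\cite{Welzl}. The proof of Theorem~\ref{thm:main} uses no result of these
papers.

\section{Preliminaries}

Fix $k\ge2$ and a $k$-plane drawing $D$ of $G$. Logarithms are binary, and all
implied constants are absolute. Put
\[
 q=\max\{5,\lceil\sqrt{\log k}\rceil\},\qquad s=\lceil k/q\rceil,\qquad
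 L=1000k,\qquad \lambda=2000L .
\]

\paragraph{Curves.}
We enlarge each vertex to a small disk, so that its edges end at distinct
points of a circle. Curves are in general position with respect to $D$ and do
not enter these disks. The \emph{length} $|\gamma|$ of a curve is its number of
crossings with $D$. When part of an edge is used as a curve, it is shifted
slightly to one side; its length is at most $k$. A closed curve \emph{encloses}
the points about which it has odd winding number.

\paragraph{Chambers.}
A \emph{chamber} is a closed disk $\Omega$ whose boundary consists of two arcs,
the \emph{floor} and the \emph{roof}, with the following data.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item The floor is a curve of length at most $\lambda$. The roof is either
\emph{open}, a curve of length at most $\lambda$, or \emph{closed}, an arc of
the circle of a vertex $t$ outside $\Omega$. No other vertex meets
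$\partial\Omega$.
\item There is a nonempty family of disjoint \emph{slits} with positive
weights. A slit is a simple curve of length at most $s$ that runs from its
\emph{foot} on the floor into $\Omega$. It may end on a vertex, and at most one
slit ends on each vertex. Every point where $D$ crosses the floor is a slit by
itself, called a \emph{stub}.
\item The \emph{edges of the chamber} are those with an endpoint inside
$\Omega$. Such an edge is \emph{inner} if its other endpoint is inside $\Omega$
or is $t$. Each of the remaining edges is designated a \emph{floor edge} or, only
if the roof is open, possibly a \emph{roof edge} instead. There are at most
$2\lambda$ of these.
\end{enumerate}
The designation does not depend on where the edge leaves $\Omega$. In contrast,
``meets the floor'' always refers to the arc of the edge in $D$. Choose a
\emph{median} slit, with at most half of the total weight on either side. Its
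foot splits the floor into two \emph{halves} $H_1$ and $H_2$. A curve in
$\Omega$ is \emph{clear} if it crosses no slit.

\paragraph{Packings.}
A \emph{packing} consists of a set of \emph{exposed} vertices inside $\Omega$
and finitely many disjoint closed disks in $\Omega$, the \emph{cells}, which
contain no exposed vertex. The \emph{walls} are $H_1$, $H_2$, the roof if it is
closed, and the circles of the exposed vertices. A cell is either \emph{free},
bounded by a closed curve, or a \emph{pocket}, bounded by a curve and an arc in
the interior of one wall. The curve is the \emph{lid} of the cell, the arc is
its \emph{base}, and their common ends are its \emph{corners}. Except in its
base, a cell meets no wall and does not meet $\partial\Omega$. A \emph{floor
pocket} has its base on $H_1$ or $H_2$.

Cells and exposed vertices are called \emph{objects}. A cell with lid $\gamma$
has \emph{size} $|\gamma|$ if it is free, and $2|\gamma|+k$ if it is a pocket.
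An exposed vertex has size $\lambda$, and so does $t$. We require the following.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item If the median ends on a vertex, then this vertex is exposed. The median
and the slits ending on exposed vertices are \emph{bare}: they meet no cell.
\item Every other slit, every unexposed vertex, every crossing of $D$ in
$\Omega$, and every point where an edge meets a wall lies in a cell, off its
lid.
\item All sizes are at most $\lambda$.
\end{enumerate}
Packings exist: expose all vertices and use thin cells for everything else.
\emph{Fix a packing that minimizes the sum of the squared sizes of its objects.}
Every floor pocket then contains a slit, as otherwise it could be detached from
the floor.

An \emph{exterior curve} is a clear curve that avoids the interiors of the
objects. \emph{Distance} means the minimum length of an exterior curve. Removing
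the bases and the feet of the bare slits from the floor leaves intervals of
length zero, the \emph{gaps}.

\begin{lemma}\label{lem:iso}
Let $\gamma$ be an exterior curve with $|\gamma|\le\lambda/10$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\gamma$ is closed, then the squared sizes of the objects it encloses
sum to at most $|\gamma|^2$.
\item Suppose that both ends of $\gamma$ lie on one wall or one lid, and close
$\gamma$ behind this wall or lid. Then the squared sizes of the enclosed objects,
other than the one it passes through, sum to at most $(2|\gamma|+k)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $\gamma$ into simple closed curves and, in case (ii), one simple arc.
Each enclosed object is enclosed by one of the parts, so we may assume that
$\gamma$ is simple. A simple closed exterior curve of length at most $\lambda$
bounds a free cell, which may replace all the objects inside it. Minimality
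gives (i). A simple arc with both ends on one wall is the lid of a pocket, and
the same argument applies.

Now let both ends lie on the lid of a cell $A$. If $A$ had a base on the
enclosed side, this base would lie on an exposed vertex. Then $\gamma$ and an
arc of the lid would bound a free cell of size at most
$\lambda/10+\lambda/2$ containing this vertex, contrary to minimality. So the
enclosed side of $A$ is bounded by an arc $\gamma'$ of the lid. We have
$|\gamma'|\le|\gamma|$, since otherwise we could enlarge $A$ up to $\gamma$ and
reduce its size. The free cell bounded by $\gamma\cup\gamma'$ now gives the
bound $(2|\gamma|)^2$.\qed
\end{proof}

\begin{corollary}\label{cor:gaps}
There is a constant $c$ such that at most $c$ gaps lie between two gaps of the
same half at distance at most $200L$. Hence only $O(1)$ gaps are within distance
$50L$ of an exterior curve of length $O(k)$.
\end{corollary}
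\begin{proof}
Consecutive gaps of one half are separated by a pocket or by the slit of an
exposed vertex. These objects have size at least $k$, so Lemma~\ref{lem:iso}(ii)
gives the first claim. For the second, cut the curve into pieces of length at
most $k$.\qed
\end{proof}

\begin{lemma}\label{lem:detour}
Let $\gamma$ be a clear curve, each end of which is exterior or lies on a base.
Suppose that $\gamma$ does not run from base to base within a single pocket.
Then its passages through cells can be replaced by arcs along their lids so as
to obtain an exterior curve of length at most $3|\gamma|+4k$. An end on a base
is thereby moved to a corner of that base.
\end{lemma}
We call the new curve the \emph{detour} of $\gamma$.
\begin{proof}
Consider a passage of length $a$, which we may assume to be simple. We compare
the packing with the one obtained by splitting the cell along the passage.

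If the cell is free, let the passage split the lid into arcs of lengths
$b_1\le b_2$. If $b_1>3a$, then the new sizes $b_i+a$ are at most $\lambda$, and
\begin{equation}\label{eq:split}
 (b_1+a)^2+(b_2+a)^2<(b_1+b_2)^2 .
\end{equation}
Hence $b_1\le3a$.

If the cell is a pocket of size $z$ and the passage joins two points of the
lid, let $b$ be the length of the lid between them. Splitting gives a free cell
of size $b+a$ and a pocket of size $z-2(b-a)$. If $b>3a$, these sizes sum to
less than $z$. Hence $b\le3a$.

Finally, let the passage join the lid to the base, splitting the lid into
lengths $b_1\le b_2$. We obtain two pockets of sizes $2b_i+(2a+k)$. Applying
\eqref{eq:split} to $2b_1$, $2b_2$, and $2a+k$ gives $b_1\le3a+2k$. There are at
most two passages of this kind.\qed
\end{proof}

\section{Redrawing a Single Chamber}\label{sec:chamber}

The \emph{terminals} of the chamber are its objects, a point $o$ below the floor,
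and either $t$ or a point $p$ above the open roof. An endpoint inside $\Omega$
is represented by its object, and $t$ by itself. The outer endpoint of a floor
edge is represented by $o$, and that of a roof edge by $p$.

An edge is \emph{deferred} if both endpoints lie in one cell, or if one lies in
a pocket whose base is on the other. All other edges of the chamber are
\emph{active}. Each cell is a terminal of at most $2\lambda$ active edges. A
floor edge that ends in a floor pocket $P$ is a \emph{rider} of $P$. Let $\mu$
be the number of edges of the chamber that meet the floor, and let $\mu_P$ count
those among them with an endpoint in $P$.

\begin{proposition}\label{prop:step}
The active edges can be drawn as arcs between their terminals, in a disk with
$o$ and with $p$ or $t$ on its boundary, so that no arc passes through a
terminal or meets a base on a vertex, and the following hold.
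\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Arcs with a common terminal do not cross. Any two arcs cross at most once.
\item Every arc has $O(k)$ crossings.
\item The riders of a floor pocket $P$ run side by side, and each has at most
$O(s)+\mu-\mu_P$ crossings.
\end{enumerate}
\end{proposition}

In the proof we draw the riders of each pocket as a single arc, a
\emph{bundle}. Replacing the bundles by parallel arcs at the end adds at most
$2\lambda$ crossings to any other arc. Until then, ``edge'' means an active edge
that is not a rider.

\subsection{Strands}

Choose a maximal family of \emph{rungs}. These are simple exterior curves of
length at most $4L$ from $H_1$ to $H_2$, at distance more than $4L$ from each
other and from the open roof, if there is one.

If an edge lies entirely in $\Omega$, its \emph{strand} is a subarc that joins
its two terminals and meets them only at its ends. Otherwise the edge has a
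strand at each of its terminals $A\notin\{o,p\}$. To obtain it, follow the edge
from its endpoint at $A$ until it first reaches the floor or the open roof, and
keep the part after the last point of $A$. This degenerates if the edge leaves
$\Omega$ through the base of $A$, or if $A=t$ and the edge starts outside
$\Omega$. In these two cases the edge meets the floor.

An edge is \emph{ordinary} if it lies in $\Omega$ and its strand meets no slit
and no rung. The detour of this strand has length at most $7k$. All other edges
are \emph{special}. For a special edge and a terminal $A\notin\{o,p\}$ of it,
follow the strand from $A$ to the first slit, rung, or open roof. In the case of
a slit, continue alongside it to the floor. The detour of this curve starts at a
point of $A$, the \emph{port}, and reaches a gap, a rung, or the open roof within
length $10k$. In the degenerate cases, the port is a corner of $A$ or an end of
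the floor, respectively.

Consider a strand of a special edge that does not meet the floor. It is
\emph{long} if its two ports, or its port and its end on the open roof, are at
distance more than $L$. A long strand crosses a slit, by Lemma~\ref{lem:detour}.
Cut it at all crossings with slits, and extend the pieces alongside the slits to
the floor. Discard the pieces that run from base to base within one pocket, and
take the detours of the others, each of length at most $13k$. Their ends on the
floor form a sequence of gaps, the \emph{trace} of the strand. Successive gaps
of the trace are neighbors on the floor or are at distance at most $13k$. The
first and last are within $13k$ of the two ends in the definition of ``long''.

\begin{lemma}\label{lem:long}
Every gap $g$ lies in the trace of $O(s)$ long strands.
\end{lemma}
\begin{proof}
The trace of such a strand contains a gap $g^*$ at distance more than
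$L/2-13k=487k$ from $g$. Each gap of the trace is joined to the strand by a clear
curve of length at most $14k$. So there is a curve of length at most $29k$ from
$g$ to $g^*$ that crosses only slits crossed by the strand.

Let $\delta(z)$ be the minimum length of a clear curve from $g$ to $z$; such a
curve may pass through cells. Delete from the floor the closures of the gaps
within distance $304k$ of $g$, and the bases next to these gaps. By
Corollary~\ref{cor:gaps}, $O(1)$ open intervals remain, and one of them contains
$g^*$. By Lemma~\ref{lem:detour}, $\delta>100k$ on all of them. Fix such an
interval $I$, and suppose that $M$ of our curves end in $I$. It suffices to show
that $M\le3s$.

Regard the vertices as points, and consider the arrangement formed in $\Omega$
by $D$ and the slits. For an integer $0\le i<99k$, let $K_i$ consist of the
pieces of this arrangement that have $\delta\le i$ on exactly one side. A piece of
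$D$ belongs to at most one $K_i$. No piece of a slit with its foot in $I$ belongs
to $K_i$, since $\delta>100k-s$ along both of its sides.

The graph $K_i$ has even degrees in the interior of $\Omega$, and an odd number
of ends on each of the two arcs of $\partial\Omega$ between $g$ and $I$. So it
contains a path from one of these arcs to the other. Remove the pieces of slits
from this path, and extend the remaining subpaths along the slits to their feet.
None of these feet lies in $g$ or $I$. Therefore one of the extended subpaths
also joins the two arcs. It consists of pieces of $D$ in $K_i$ and of parts of at
most two slits, and each of the $M$ curves crosses it.

A curve of length at most $29k$ must thus cross one of these two slits for at
least $70k$ values of $i$. For each $i$, at most $2s$ curves do so. Hence
$70kM\le99k\cdot2s$.\qed
\end{proof}

\subsection{The Routing Algorithm}

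\paragraph{The network.}
We route the edges in a plane network. Its first part is a tree, the \emph{hub}.
Start with a path just below the floor, the \emph{rail}, which has a node for
each gap and for each floor pocket. Each rung becomes a node adjacent to the
nodes of its two gaps. For each rung, delete the rail edge that leaves its node
on $H_2$ in the direction of the median. An open roof becomes a node adjacent
to the end of the rail on $H_1$. This completes the hub, which has maximum
degree three. Outside the hub, we join the roof node to $p$, every rail node to
$o$ by an \emph{exit}, and every pocket node to its pocket by a \emph{link}.

The part of $\Omega$ outside the objects is cut by $D$, the bare slits, and the
rungs into \emph{rooms}. Each room is a node, and two rooms are joined across
each piece of $D$ between them. Each boundary arc of a room on a terminal, a gap,
a rung, or the open roof gives an edge to the corresponding node, a \emph{door}.

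Edges between rooms have weight $1$, doors to gaps have weight $2L$, and all
other doors have weight $0$. Except at doors to terminals, increase these weights
generically, by less than $1$ in total, so that shortest paths are unique. Let
$h(z)$ be the weight of the shortest path from room $z$ through rooms to the hub.
These paths form a forest attached to the hub. Put $\bar h=\min\{h,3L\}$.

\paragraph{Direct routes.}
The \emph{best path} from a room $z$ to a terminal $A$ runs through rooms to a
door of $A$, in a room $a$, and minimizes its weight minus $\bar h(a)$. Ties are
broken by a fixed order of the doors. Every final part of a best path is a best
path.

The \emph{cost} of a walk through rooms from $a$ to $b$ is its weight minus
$\bar h(a)+\bar h(b)$. A walk of cost at most $2L$ has length at most $8L$. As
$\bar h$ is $1$-Lipschitz, all its subwalks also have cost at most $2L$.

Suppose that an edge with terminals $A,B$ is given a \emph{base curve}, an
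exterior curve from $A$ to $B$ that avoids the rungs and has cost at most $2L$.
Replace it alternately by the best path from its first room to $B$ and by the best
path from its last room to $A$, keeping the door at the fixed end. After the first
step, each change lowers the cost, or keeps it and improves a door in the fixed
order. So the process ends with a path of cost at most $2L$ that is best in both
directions. This is the \emph{direct route} of the edge.

\paragraph{Hub routes.}
A \emph{tail} at $A$ starts with a door of $A$ in a room $a$ with $h(a)<3L$, and
follows the forest to a hub node, its \emph{root}. The room of every port satisfies
this inequality. To \emph{normalize} a tail, replace its part from the last room
$z$ to $A$ by the best path from $z$ to $A$. The result is a tail with the same
root. Indeed, the quantity minimized by the best path is at least $-h(z)$, with
equality exactly when $h(a)\le3L$ and the path is part of the forest path of $a$.
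By genericity, $h(a)\ne3L$.

A \emph{leg} is a tail, a link, an exit, or the edge to $p$. A \emph{hub route}
consists of two legs and the path in the hub between them.

All routes are drawn close to the network, with crossings only near its
nonterminal nodes.

\begin{description}
\item[Algorithm~1.]
\item[Phase~1.] Every ordinary edge gets a direct route, with the detour of its
strand as base curve. Every bundle gets the link and the exit of its pocket.
Every special edge gets a hub route whose tails start at its ports; a floor
edge takes the exit at a rail node nearest to the root of its tail.
If a special edge has two ports that are joined by an exterior curve of length
at most $L$ avoiding the rungs, \emph{lift} it: discard its hub route, and give
it a direct route with this base curve. Normalize all remaining tails.
\item[Phase~2.] As long as possible, apply the first applicable operation.
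\begin{description}
\item[\textsc{Lift}.] If a hub route from $A$ to $B\notin\{o,p\}$ has a tail at $A$, and a
walk of cost at most $2L$ leads from the door of this tail to $B$, lift the edge
with this walk as base curve.
\item[\textsc{Shortcut}.] If a hub route ending at a floor pocket $P$ or at $o$
passes through the node of $P$ and does not already end from there, let it end
with the link or the exit at this node, respectively.
\item[\textsc{Swap}.] Suppose that two routes have two common points, one a
crossing and the other a crossing or a terminal. If they follow the same path
between these points, swap their arcs between them. Otherwise exchange their legs at
the common terminal, and reconnect them through the hub.
\end{description}
\end{description}

\begin{lemma}\label{lem:simple}
Phase~2 is well defined and terminates, and the resulting routes satisfy
Proposition~\ref{prop:step}(a). The bundles keep their routes. No operation
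increases the number of routes through any hub node.
\end{lemma}
\begin{proof}
Suppose that neither \textsc{Lift} nor \textsc{Shortcut} applies. Consider a hub route from $A$ to
$B$ and a room $z$ on its tail at $A$. No walk of cost at most $2L$ leads from
$z$ to $B$, or to a room of a tail at $B$ of this route. Indeed, extending such a
walk along the tails does not change its cost, so \textsc{Lift} would apply. In
particular the two tails share no room, a direct route meets at most one of them,
and a direct route ending at $B$ does not meet the tail at $A$.

Direct routes and tails are shortest paths between any two of their rooms, and
best paths from each of their rooms to their terminals. Apart from their terminals, all
hub routes lie in one tree, formed by the hub and the forest. So in
\textsc{Swap} the two routes follow the same path, unless both are hub routes and
one of the two points is a terminal. Swapping along the same path removes a
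crossing.

In the remaining case the two routes share a hub node, so exchanging their legs
adds no load to any hub node. The exchange amounts to swapping the arcs between the
crossing and the terminal. Hence it removes a crossing, or it shortens the hub routes
because backtracking is erased, or it yields a route whose two tails share a room,
which is then lifted. A route that crosses a bundle and shares a terminal with it
has the same leg there, by \textsc{Shortcut}, so bundles are not changed.

The number of hub routes, their total number of edges, and the number of crossings
thus decrease lexicographically, and the process ends. At that point
\textsc{Swap} does not apply, which is (a).\qed
\end{proof}

\subsection{Counting Crossings}

\begin{lemma}\label{lem:load}
Each hub node is the root of $O(k)$ tails, discarded ones included, and lies on
$O(k)$ routes. At the end, at most $O(s)+\mu-\mu_P$ routes pass through the node of
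a floor pocket $P$ without using its link.
\end{lemma}
\begin{proof}
Phase~2 creates no tails, so we count those of Phase~1. At most $2\lambda$ edges
meet the floor or the open roof. Any other special edge crosses a rung, a bare
slit, or the lid of a floor pocket that is within distance $10k$ of its port. The port
is within $3L$ of the root. By Corollary~\ref{cor:gaps}, there are only $O(1)$
such curves for a given root, and each has length $O(k)$.

Next we show that, after Phase~1, every hub edge $\xi$ is used by only $O(s)$
routes of edges that are not floor edges and do not meet the floor.

Suppose first that such an edge has no long strand. If its strands end on the open
roof, then its ports are within $L$ of the roof. Doors to gaps have weight at least
$2L$ and rungs are far from the roof, so its tails are rooted at the roof node.
Otherwise its two ports are within $L$ of each other. Then the edge has been lifted, or both
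ports are within $L$ of one rung, which is the root of both tails. In all cases no
hub edge is used.

It remains to consider long strands. Color the nodes of the hub by the component
of the hub minus $\xi$ that contains them. Along the floor, the color changes at
most twice. Call a gap \emph{calm} if more than $c$ gaps separate it from each
change. Call a gap \emph{critical} if it is within distance $12L$ of the open roof or
of a gap that is not calm. There are $O(1)$ critical gaps.

Let $g$ be a gap that is not critical. We claim that every gap and every rung within
$4L$ of $g$ has the color of $g$. By Corollary~\ref{cor:gaps}, a calm gap has the same color
as all gaps of its half within distance $12L$. A rung within $8L$ of $g$ has two calm
ends. Thus $\xi$ is not one of its edges, since deleting such an edge causes a change next
to its end on $H_2$. So the rung and both of its ends have the color of $g$. Finally,
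let $g'$ be a gap of the other half within $4L$ of $g$. By the maximality of the family of
rungs, some rung is within $8L$ of both $g$ and $g'$. Since $g'$ is calm, it has the color
of this rung, which proves the claim.

If the trace of a long strand has no critical gap, then the strand does not end on the roof,
and all gaps of the trace and both roots have the same color. So the route avoids
$\xi$. By Lemma~\ref{lem:long}, only $O(s)$ long strands have a critical gap in their trace.

There are $O(k)$ floor edges, bundles, and edges that meet the floor. So each hub node lies
on $O(k)$ routes after Phase~1, and by Lemma~\ref{lem:simple} also later. The initial routes
of floor edges contain no pocket node. Once the first round of shortcuts is complete, a route
that ends at $P$ and contains its node uses its link. So the last bound of the lemma holds at
that moment. Lifts and shortcuts do not increase the quantity in question. Neither does an
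exchange, which keeps the multiset of legs and does not increase the load of the node.\qed
\end{proof}

\begin{lemma}\label{lem:direct}
At the end of Algorithm~1, every direct route and every tail is crossed by $O(k)$ direct
routes.
\end{lemma}
\begin{proof}
For an edge $f$ with a direct route, let $\beta_f$ be its base curve and $f'$ its route. Fix a
center in each terminal, and extend all routes and base curves to these centers by
otherwise disjoint arcs, which do not count towards lengths. If $f$ is ordinary, we draw the
parts of $\beta_f$ that follow a lid just inside this lid, but still treat them as exterior. We
use two facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Let $f$ be ordinary. Outside the terminals, $\beta_f$ meets a route only where the
route crosses $f$ in $D$. If the base curves of two ordinary edges meet while following a lid,
then one of the two arcs along the lid passes the point where the other edge crosses the lid.
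So one base curve crosses the other edge in $D$.
\item The base curve of a lifted edge is joined to the hub by a discarded tail. For an exterior
curve $\gamma$ of length $O(k)$, there are only $O(k)$ lifted edges for which the base curve or
this tail meets $\gamma$. Indeed, the root is then within $11L$ of $\gamma$, and
Corollary~\ref{cor:gaps} and Lemma~\ref{lem:load} apply.
\end{enumerate}

Let $\xi$ be the given route or tail. Only $O(k)$ base curves meet $\xi$, by (F1), (F2), and the
bound on the lids at the ends of $\xi$. Suppose that $f'$ crosses $\xi$ but $\beta_f$ does not.
There is exactly one such crossing, so $\beta_f\cup f'$ encloses an end of $\xi$. Hub nodes are
never enclosed. So this end is a terminal $x$, at which $f$ does not end. It suffices to show that
$x$ is enclosed by $\beta_f\cup f'$ for only $O(k)$ such edges $f$.

\paragraph{Lenses.}
Cut $\beta_f$ at its common points with $f'$. Each piece $\alpha$ forms a closed curve with the
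subarc $\alpha'$ of $f'$ that has the same ends. These curves sum to $\beta_f\cup f'$ modulo~$2$, so
one of them encloses $x$. Call it the \emph{lens} $J_f=\alpha\cup\alpha'$. The terminals whose
centers lie on it, of which there are at most two, are its \emph{tips}.

Suppose that two lenses $J_f,J_g$ meet in at most one point, which is a common point of $f'$ and
$g'$. Then \emph{one of them, apart from this point, is enclosed by the other}. Otherwise each lies
in an unenclosed face of the other. The face of $J_f$ containing $x$ then avoids $J_g$ and borders
$J_f$. So $x$ lies in the same face of $J_g$ as $J_f$, and is not enclosed by $J_g$, a contradiction.

We divide the edges into classes. In each class we define a relation $f\to g$ such that any two
members are related in at least one direction. If all outdegrees are at most $d$, then the class has
at most $2d+1$ members.

\paragraph{Lifted edges.}
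Put $f\to g$ if $g$ has the same terminals as $f$, or if $g$ is counted by (F2) for $J_f$. As $G$ is
simple, the outdegrees are $O(k)$. The lenses of two unrelated edges would meet only in a common
point of their routes, of which there is at most one. So, say, $J_f$ would enclose a part of
$\beta_g$. The way from there to the hub meets $J_f$, and hence $f\to g$ after all.

\paragraph{Ordinary edges.}
Put $f\to g$ if one of the following holds:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item in $D$, the edge $g$ crosses $J_f$ or the lid of a tip of $J_f$;
\item condition (1) fails, and $J_f$ encloses all of $J_g$ except at most one point.
\end{enumerate}
Suppose that (1) fails in both directions. By (F1), the two lenses meet only in common points of
$f'$ and $g'$. They do not share two tips, as one of these would be a cell. So they meet at most
once, and (2) holds in one direction. Thus any two ordinary edges are related.

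Call a terminal \emph{big} if its size exceeds $40L$. The first class consists of the edges whose
lens has two big tips, so that $J_f=\beta_f\cup f'$. Each step from $\beta_f$ to $f'$ changes the curve
by an exterior curve of length at most $16L$ with both ends on one terminal. By
Lemma~\ref{lem:iso}(ii), this curve encloses no other object of size above $32L+k$. Hence $J_f$
encloses no big terminal, and (2) does not occur within this class. The outdegrees are $O(k)$.

For the other edges, define the \emph{scale} of $J_f=\alpha\cup\alpha'$ by
\[
 \sigma_f=|\alpha|+\sum_{\text{tips }A}\min\{\operatorname{size}(A),k\}\le9k .
\]
We claim that $|\alpha'|=O(\sigma_f)$, and that the squared sizes of the cells enclosed by $J_f$, other
than its tips, sum to $O(\sigma_f^2)$.

If all tips have size less than $k$, we can pass around them along their lids. Since $\alpha'$ is a
shortest path, $|\alpha'|\le\sigma_f$, and Lemma~\ref{lem:iso}(i) applies to a closed curve of length at
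most $2\sigma_f$. This also shows $\sigma_f\ge1$, because $x$ has positive size. Otherwise
$\sigma_f\ge k$. We pass around the tips that are not big, and apply Lemma~\ref{lem:iso} to a curve of
length at most $7k+8L+80L<\lambda/10$. This proves the claim.

For each power of two $\sigma$, form the class of the edges with $\sigma\le\sigma_f<2\sigma$. For a fixed
member $f$, condition (1) holds for $O(\sigma)$ edges $g$. Now let $g$ be a member satisfying (2), and
consider the visits of $J_g$ to cells, as passages or as tips. All these cells are enclosed by $J_f$ and
are not tips of $J_f$. Their sizes, summed over the visits, total at least $\sigma_g/2$. Indeed, an arc
along a lid is no longer than the size of the cell, and a tip at a vertex is reached through a pocket,
which has size at least $k$.

A cell of size $z$ is visited at most $z$ times by all edges together, since each visit uses a crossing
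of its lid. By the claim, (2) therefore holds for $O(\sigma^2)/\sigma=O(\sigma)$ members $g$. So the
class has $O(\sigma)$ members, and summing over $\sigma\le9k$ gives $O(k)$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:step}]
Part (a) is Lemma~\ref{lem:simple}, and part (c) follows from Lemma~\ref{lem:load}. A tail that meets a
direct route has its root within $3L$ of it, so there are $O(k)$ such tails. In view of
Lemma~\ref{lem:direct}, it only remains to count the hub routes that cross a hub route $e$.

The path of $e$ in the hub consists of at most three subpaths of the rail and at most three rung or roof
nodes. Only $O(k)$ routes end at $o$, or pass through an end of one of these subpaths or through one of
these nodes. Any other hub route that meets $e$ shares with it only a part of the interior of one subpath.
It joins and leaves this subpath on the side of $\Omega$, because the other side has only exits. So it
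crosses $e$ an even number of times, and by (a) not at all.\qed
\end{proof}

\section{General Bound for $k$-Planar Graphs}\label{sec:general}

We now apply Proposition~\ref{prop:step} recursively. Every chamber has a \emph{depth} in
$\{0,\dots,q-1\}$, and those of depth $0$ are \emph{fresh}.

\paragraph{Slits and weights.}
In a fresh chamber, all edges that are not inner are floor edges. If there is none, we attach a dummy
floor edge to an arbitrary vertex. A dummy is treated like a floor edge in this paragraph and in
Lemma~\ref{lem:rounds}, but it is never drawn.

The \emph{height} of a floor edge is the minimum length of a curve in the chamber from the floor to its
inner endpoint. Choose such a curve for each of these endpoints. Two curves that cross have initial
parts of equal length, which can be swapped, so we may take the curves to be disjoint. If the height is at
most $s$, the whole curve is the slit of the edge. Otherwise its slit is an initial part of length $s$.

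Floor edges have weights, and the weight of a slit is the total weight of its edges. Stubs have weight
$1$. Let $\Omega'$ be a fresh chamber, and let $\Omega$ be the nearest fresh chamber above it. The weight
in $\Omega'$ of a floor edge $e$ is
\begin{itemize}
\item $1$, if $e$ is not a floor edge of $\Omega$ or if $\Omega'$ is the first chamber;
\item $2^{q-3}$ times its weight in $\Omega$, if $\Omega'$ contains the slit that $e$ has in $\Omega$;
\item half of its weight in $\Omega$, otherwise.
\end{itemize}

\begin{description}
\item[Algorithm~2.]
\item[] Start with a fresh chamber that contains all of $D$ in its interior. To process a chamber, choose
a packing as in Section~2, and draw the active edges by Proposition~\ref{prop:step}. Then process each cell
that contains a vertex as a child chamber.
\begin{itemize}
\item A floor pocket of a chamber of depth $j<q-1$ gets depth $j+1$. Its floor is its base, and its roof is
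its lid. It inherits the slits it contains. Its riders become floor edges, and the other active edges
ending at it become roof edges.
\item Every other cell becomes a fresh chamber. If it has a base on a vertex, this base is its closed
roof. Otherwise its roof is a tiny boundary arc that $D$ does not meet. The rest of the boundary is the
floor.
\end{itemize}
\end{description}

\begin{lemma}\label{lem:rounds}
Every child is a chamber, and Algorithm~2 terminates. Every edge of $G$ is a floor edge in $O(q)$ fresh
chambers.
\end{lemma}
\begin{proof}
We show by induction that in a fresh chamber the floor has length at most $\lambda$, and the floor edges
have total weight at most $8\lambda$. The slits then have total weight at most $9\lambda$. A floor pocket
lies on one side of the median, so it contains at most half of the weight of the slits of its chamber.
Hence a floor pocket of a chamber of depth $q-1$ contains slits of total weight at most $9\lambda/2^q$.
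Its base has at most this many stubs, so its boundary has length at most $\lambda/2+9\lambda/32<\lambda$.
Every other new fresh chamber contains no old slit, and its floor is part of a lid. The three kinds of floor
edges thus contribute weights of at most $\lambda$, $9\lambda/8$, and $4\lambda$. This completes the
induction.

Follow a floor edge $e$ through successive fresh chambers $\Omega,\Omega'$ towards one of its endpoints.
When it first becomes a floor edge, its height is at most $k$, since its arc in $D$ crosses the floor. The
chosen curve from the floor of $\Omega$ to this endpoint meets the boundary of $\Omega'$, and not in a closed
roof. So the height does not increase. If $\Omega'$ does not contain the slit of $e$, then it is disjoint from
this slit, by (P1) and (P2). In this case the slit does not reach the endpoint, so it has length $s$, and the
height drops by at least $s$. This happens at most $k/s\le q$ times. If the other case occurs $a$ times, the
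bound on the weights gives
\[
 2^{(q-3)a-q}\le8\lambda,\qquad\text{and so}\qquad a=O(1+(\log k)/q)=O(q).
\]

A dummy has finite height, so it too survives for only finitely many fresh chambers. On an infinite branch of the
recursion, the set of vertices would eventually be constant, and some floor edge would survive forever.
Hence there is no infinite branch.\qed
\end{proof}

\paragraph{Assembling the drawing.}
Insert the drawing of each child into its cell, and identify a closed roof with its vertex. If the child is not
fresh, connect the riders without crossings to the arcs that end at the point $o$ of the child. The other arcs
arriving at the cell are led into a small disk, the \emph{junction}. There they are connected by chords to the
arcs that end at the point $p$ of the child. If the child is fresh, all arriving arcs are connected through a
junction to the arcs that end at its point $o$. A junction has at most $2\lambda$ chords, any two of which cross at
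most once.

Every edge of $G$ is deferred until it becomes an active inner edge. From that chamber it descends towards each of
its endpoints, as a roof edge or a floor edge, until it reaches the vertex itself. So the chambers in which it is
active form a path in the recursion tree.

Within a chamber, arcs with the same two terminals may be assigned to the corresponding edges in any way. We call
a choice of these assignments and of the chords an \emph{assembly}, provided that the riders are connected without
crossings. Contracting the vertex disks turns an assembly into a drawing of $G$.

\begin{lemma}\label{lem:assembly}
An assembly with the minimum number of crossings is a simple drawing.
\end{lemma}
\begin{proof}
Suppose that $e$ and $f$ have two common points. As $G$ is simple, at least one of them is a crossing. The
chambers in which both edges are active form a nonempty path $\Pi$. If the edges have a common endpoint, then
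$\Pi$ extends to the chamber in which both reach it.

Call a chamber \emph{mixed} if one of the two edges is a floor edge there and the other a roof edge. Suppose that
$\Pi$ has a mixed chamber, with floor edge $e$, say. In its parent, $e$ is a rider, and $f$ is a roof edge or an
inner edge. Hence $\Pi$ is a descending path. It starts in the chamber where $f$ is inner and $e$ is a floor edge, and
continues with all the mixed chambers. On this initial part the edges share no junction, and the outer endpoint of
$e$ is not an endpoint of $f$. They share a cell as a terminal in every chamber of $\Pi$ but the last. So if the last
chamber is mixed, they can meet only there, and by Proposition~\ref{prop:step}(a) only once. The same holds if $\Pi$ is
a single chamber.

In all other cases, $e$ and $f$ share a terminal in every chamber of $\Pi$, so they cross only in junctions. Moreover,
no mixed chamber lies between two of their common points. Between these points they therefore use arcs with the same
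two terminals in each chamber. Swapping the two subarcs, and straightening the chords, yields an assembly with fewer
crossings.\qed
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $k\ge2$, every $k$-planar graph admits a simple topological drawing with
at most $Ck\sqrt{\log k}$ crossings on each edge.
\end{theorem}
\begin{proof}
Take the assembly of Lemma~\ref{lem:assembly}, and consider an edge $e$. It has $O(k)$ crossings in the chamber where it is
an active inner edge. Towards each endpoint it is then a roof edge in fewer than $q$ chambers. These chambers and their
junctions contribute $O(qk)$ crossings.

The rest of $e$ consists of $O(q)$ rounds, by Lemma~\ref{lem:rounds}, each of which begins in a fresh chamber. In a round,
$e$ passes one junction and at most $q$ chambers. In all of these chambers but the last, it is a rider of the pocket $P$
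that becomes the next chamber. The value of $\mu$ in that next chamber is at most $\mu_P$. So the bounds of
Proposition~\ref{prop:step}(c) telescope, and their sum is at most $O(qs)+\lambda=O(k)$. The junction and the last chamber add
$O(k)$ crossings. In total, $e$ has $O(qk)=O(k\sqrt{\log k})$ crossings.\qed
\end{proof}

\section{Remarks}

\noindent\textbf{(1)} The factor $\sqrt{\log k}$ comes from balancing two counts. With slits of length $k/q$, up to $q$ rounds are
spent on reducing the height, and $O(1+(\log k)/q)$ rounds on reducing the weight. No other choice of $q$ improves this analysis,
and the exact order of growth of $\max\{\lcr^*(G):\lcr(G)\le k\}$ is not determined here.

\smallskip\noindent\textbf{(2)} The constant $C$ is large, so for small $k$ the bounds of~\cite{HLRT,PRTT} are better. We make no
claim about running time.

\smallskip\noindent\textbf{(3)} Fox, Pach, and Suk~\cite{FPS} proved that if $G$ has a drawing in which each edge crosses at most $k$
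other edges, possibly many times each, then $\lcr(G)\le k^3+O(k^2)$. By Theorem~\ref{thm:main}, such a graph also satisfies
$\lcr^*(G)=O(k^3\sqrt{\log k})$.

\end{document}
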